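\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}

\title{Intersection problems for injections with prescribed domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a family $\F$ of finite sets, consider all injections into $[k]$ whose domain belongs to $\F$. Borg conjectured in 2009 that once $k$ is large in terms of $t$ alone, the largest $t$-intersecting families of such injections are $t$-stars, whatever $\F$ is. The case $\F=\{[k]\}$ is the Deza--Frankl problem for permutations. He later made the analogous conjecture for the product of the sizes of two cross $t$-intersecting families.

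We prove both conjectures for $k\ge\max\{k_0,2t+1\}$, where $k_0$ is an absolute constant. The bound $2t+1$ is best possible. More generally, for $t\le(1-\eps)k$ and large $k$ we show that all extremal families are Frankl families. We also give an asymptotically sharp bound for non-trivial families.
\end{abstract}

\section{Introduction}

All sets and families are finite, $t\ge1$ is an integer, and $[k]=\{1,\dots,k\}$. Two families $\A,\B$ are \emph{cross $t$-intersecting} if $|A\cap B|\ge t$ for all $A\in\A$ and $B\in\B$. A family $\A$ is \emph{$t$-intersecting} if this holds with $\B=\A$, and it is \emph{non-trivial} if fewer than $t$ elements are common to all its members. For a family $\U$ and a set $X$, put
$$
\U[X]=\{A\in\U:X\subseteq A\},\qquad \Delta(\U)=\max_{|T|=t}|\U[T]|.
$$
A non-empty family $\U[T]$ with $|T|=t$ is a \emph{$t$-star} of $\U$.

We identify an injection $f:F\to[k]$ with the set of pairs $\{(x,f(x)):x\in F\}$. Such a set $A$ is called a \emph{partial injection}, and $F=\dom A$ is its \emph{domain}.

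\begin{defn}
For a family $\F$ and an integer $k\ge1$, let $\cS^*_{\F,k}$ be the family of all injections into $[k]$ whose domain is a member of $\F$.
\end{defn}

We always assume that $t\le|F|\le k$ for some $F\in\F$. Otherwise $\cS^*_{\F,k}$ has no non-empty $t$-intersecting subfamily.

For $\F=\{[k]\}$ we get the permutations of $[k]$. Deza and Frankl~\cite{DF} conjectured that a $t$-intersecting family of permutations has at most $(k-t)!$ members when $k$ is large in terms of $t$. Ellis, Friedgut and Pilpel~\cite{EFP} proved this, together with its product version. Kupavskii and Zakharov~\cite{KZ} obtained the bound for $k\ge Ct\log^2(2t)$, and Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS} for $k\ge Ct$. Kupavskii~\cite{Kup24} found the extremal families for $t\le(1-\eps)k$ and large $k$. Recently Keller, Kupavskii, Lifshitz and Sheinfeld~\cite{KKLS} did so for all $t$ and large $k$.

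The choice $\F=\binom{[k]}{r}$ gives the partial permutations studied by Ku and Leader~\cite{KL}. Borg proposed that the theorem on permutations extends to every $\F$, with a threshold that does not depend on $\F$.

\begin{conj}[Borg~\cite{Borg09}; see also Section 6 of \cite{BorgSurvey}]\label{conj:one}
For every $t$ there is $k^*(t)$ such that, for every $k\ge k^*(t)$ and every $\F$, each largest $t$-intersecting subfamily of $\cS^*_{\F,k}$ is a $t$-star.
\end{conj}

\begin{conj}[Conjecture 4.8 in \cite{Borg17}]\label{conj:two}
For every $t$ there is $k^{**}(t)$ such that the following holds for every $k\ge k^{**}(t)$ and every $\F$. If $\A,\B\subseteq\cS^*_{\F,k}$ are cross $t$-intersecting, then $|\A||\B|\le\Delta(\cS^*_{\F,k})^2$, with equality only if $\A=\B$ is a largest $t$-star.
\end{conj}

Conjecture~\ref{conj:two} implies Conjecture~\ref{conj:one}. Borg~\cite{Borg09,Borg17} proved both statements when $k$ is also large in terms of the size of the largest member of $\F$. To our knowledge this was the best result for general $\F$. We prove both conjectures.

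\begin{thm}[Proved in Section~\ref{sec:stars}]\label{thm:main}
There is an absolute constant $k_0$ with the following property. Let $k\ge\max\{k_0,2t+1\}$, let $\F$ be any family, and let $\U=\cS^*_{\F,k}$. If $\A,\B\subseteq\U$ are cross $t$-intersecting, then
$$
|\A||\B|\le\Delta(\U)^2,
$$
with equality only if $\A=\B$ is a largest $t$-star. In particular, each largest $t$-intersecting subfamily of $\U$ is a $t$-star.
\end{thm}

The competitors of the stars are the following families.

\begin{defn}
For a set $Z$ and an integer $a\ge0$, let
$$
\U_a(Z)=\{A\in\U:|A\cap Z|\ge t+a\}.
$$
\end{defn}

If $|Z|=t+a+b$, then $\U_a(Z)$ and $\U_b(Z)$ are cross $t$-intersecting. When $a=b$ we get a $t$-intersecting family, usually called a \emph{Frankl family}.

\begin{example}\label{ex:frankl}
Let $\F=\{[k]\}$ and let $Z$ consist of $t+2$ pairs of the identity permutation. Then $\Delta(\U)=(k-t)!$ and
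$$
|\U_1(Z)|=(t+2)(k-t-1)!-(t+1)(k-t-2)!.
$$
For $k=2t$ this equals $(t^2-3)(t-2)!$, which exceeds $t!$ when $t\ge4$.
\end{example}

Thus the least possible values of $k^*(t)$ and $k^{**}(t)$ are both exactly $2t+1$ for all sufficiently large $t$. For the finitely many remaining $t$ we obtain the upper bound $k_0$, but not the least values. We also treat the range below the threshold.

\begin{thm}[Proved in Section~\ref{sec:maximum}]\label{thm:complete}
For every $\eps\in(0,1)$ there are $k_1$ and $s_1$ such that the following holds for all $k\ge k_1$, all $t\le(1-\eps)k$ and all $\F$, with $\U=\cS^*_{\F,k}$.
\begin{itemize}
\item[(i)] If cross $t$-intersecting families $\A,\B\subseteq\U$ maximize $|\A||\B|$, then $\A=\U_a(Z)$ and $\B=\U_b(Z)$ for some $a,b\ge0$ with $a+b\le s_1$ and some partial injection $Z$ of size $t+a+b$.
\item[(ii)] Each largest $t$-intersecting subfamily of $\U$ equals $\U_a(Z)$ for some $0\le a\le s_1$ and some partial injection $Z$ of size $t+2a$.
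\end{itemize}
\end{thm}

For non-trivial families there are two competing bounds.

\begin{thm}[Proved in Section~\ref{sec:stars}]\label{thm:nontrivial}
For every $\delta>0$ there is $k_2$ such that, for all $k\ge\max\{k_2,2t+1\}$ and all $\F$, every non-trivial $t$-intersecting family $\A\subseteq\cS^*_{\F,k}$ satisfies
$$
|\A|\le\left(\max\left\{1-\frac1e,\ \frac{t}{k-t}\right\}+\delta\right)\Delta(\cS^*_{\F,k}).
$$
\end{thm}

Both terms are needed already for permutations. The second is attained asymptotically by Example~\ref{ex:frankl}. For the first, fix a partial injection $T$ of size $t$ on $[k]$ and a permutation $B$ with $|B\cap T|=t-1$. Take $B$ together with all permutations that contain $T$ and meet $B\setminus T$; see~\cite{CK,Ellis}.

The three theorems rest on a structural result that does not mention injections. Following Kupavskii~\cite{Kup23}, call a family $\U$ \emph{weakly $(r,t)$-spread} if
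$$
|\U[Y]|\le r^{-i}\Delta(\U)\qquad\text{for all $i\ge0$ and all sets $Y$ of size $t+i$.}
$$

\begin{thm}[Proved in Section~\ref{sec:base}]\label{thm:structure}
For every $\eps\in(0,1)$ there are $k_3$ and $s_3$ such that the following holds for $k\ge k_3$ and $1\le t\le k$. Let $\U$ be a weakly $(\eps k,t)$-spread family of sets of size at most $k$. Let $\A,\B\subseteq\U$ be cross $t$-intersecting with $|\A||\B|\ge\eps\Delta(\U)^2>0$. Then there are $a,b\ge0$ with $a+b\le s_3$ and a set $Z$ of size $t+a+b$ such that
$$
|\A\setminus\U_a(Z)|\le|\A|/k\qquad\text{and}\qquad|\B\setminus\U_b(Z)|\le|\B|/k.
$$
Moreover, every subset of $Z$ with at most two elements is contained in a member of $\A$.
\end{thm}

Our starting point is the method that Frankl and Nie~\cite{FN} use for non-trivial $r$-partite $r$-graphs, which goes back to Frankl~\cite{Frankl}. They shrink the members of a family for as long as its defining property survives, and then read off the extremal structure from the layers of the resulting \emph{base}. Their count of the base needs parts much larger than the edges, whereas our injections may use all $k$ values. We therefore first replace the members by cores of size $t+o(k)$, using the spread approximations of Kupavskii and Zakharov~\cite{KZ}. We then shrink the two families together.

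Two further devices are adapted from Kupavskii~\cite{Kup24}: improving cores and dense stars alternately, and counting a layer by means of two of its members. Wen and Lv~\cite{WL} have a related approach to cross-intersecting families. Two points are specific to our problem. First, the error term in~\cite{KZ} is measured against $|\U|$, while here $|\U|/\Delta(\U)$ can be arbitrarily large for fixed $k$ and $t$. Lemma~\ref{lem:dense} gives a bound that involves only $\Delta(\U)$. Second, $\A$ and $\B$ may have very different sizes. Lemma~\ref{lem:layers} handles this by counting a layer on each side through a single pair of sets.

\section{Spread cores}\label{sec:cores}

Spread families came to prominence through the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} on sunflowers. A non-empty family $\cP$ is \emph{$R$-spread} if $|\cP[X]|\le R^{-|X|}|\cP|$ for every set $X$. The following form of their lemma is the only external result we use; see also~\cite{FKNP}, and~\cite{KZ} for a version with explicit constants.

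\begin{lem}[Spread lemma]\label{lem:spread}
There is an absolute constant $K$ with the following property. Let $k\ge2$ and $R\ge K\log k$, and let $\cP$ be an $R$-spread family of sets of size at most $k$. Let $W$ contain each element of the ground set independently with probability $1/2$. Then $W$ contains a member of $\cP$ with probability greater than $1/2$.
\end{lem}

Applying the lemma to $W$ and to its complement, we see that two such families $\cP,\Q$ have disjoint members $P\in\cP$ and $Q\in\Q$.

In this section and the next, $\eps\in(0,1)$ is fixed and $k$ is sufficiently large in terms of $\eps$. The family $\U$ is as in Theorem~\ref{thm:structure}, and $\Delta=\Delta(\U)>0$. Throughout the paper, asymptotic notation refers to $k\to\infty$. It may depend on $\eps$, but it is uniform in $t$ and in the families involved.

A set $S$ is an \emph{$R$-core} of $\A$ if the family $\A(S)=\{A\setminus S:A\in\A[S]\}$ is non-empty and $R$-spread. For $\A\subseteq\U$ let
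$$
\theta(\A)=\frac{\Delta(\A)}{\Delta}\le1.
$$

\begin{lem}\label{lem:core}
Let $1<R<\eps k$, and let $\A\subseteq\U$ satisfy $\theta(\A)>0$. Then $\A$ has an $R$-core of size $t+i$, where $i\ge0$ and $(\eps k/R)^i\le1/\theta(\A)$.
\end{lem}

\begin{proof}
Choose a $t$-set $T$ with $|\A[T]|=\theta(\A)\Delta$. Let $S\supseteq T$ be inclusion-maximal subject to
$$
|\A[S]|\ge R^{-|S\setminus T|}|\A[T]|,
$$
and put $i=|S\setminus T|$. If $X$ is non-empty and disjoint from $S$, then maximality gives
$$
|\A[S\cup X]|<R^{-i-|X|}|\A[T]|\le R^{-|X|}|\A[S]|.
$$
Hence $S$ is an $R$-core. Finally, $R^{-i}\theta(\A)\Delta\le|\U[S]|\le(\eps k)^{-i}\Delta$.
\end{proof}

So a dense star in $\A$ gives a small core of $\A$. In turn, a small core of $\A$ forces a dense star in any family that cross $t$-intersects $\A$. The next lemma combines these two facts.

\begin{lem}\label{lem:dense}
If $\A,\B\subseteq\U$ are non-empty and cross $t$-intersecting, then
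$$
\theta(\A)\,\theta(\B)\ge\left(\frac{|\A||\B|}{\Delta^2}\right)^{9}k^{-18k^{0.6}}.
$$
\end{lem}

\begin{proof}
All members of $\A$ and $\B$ have at least $t$ elements, so $\theta(\A),\theta(\B)>0$. Apply Lemma~\ref{lem:core} with $R=\sqrt k$. Since $\eps\sqrt k\ge k^{0.45}$, we obtain a $\sqrt k$-core $S$ of $\A$ with $|S|=t+i\le k$ and
\begin{equation}\label{eq:i}
k^{0.4i}\le\theta(\A)^{-8/9}.
\end{equation}

Let $B\in\B$, and let $A$ be a uniformly random member of $\A[S]$. Each element outside $S$ lies in $A$ with probability at most $1/\sqrt k$. Therefore
$$
t\le\mathbb E|A\cap B|\le|S\cap B|+\sqrt k,
$$
and so $|S\cap B|\ge t-c$, where $c=\min\{t,\lfloor\sqrt k\rfloor\}$.

Fix $A_0\in\A[S]$. Every $B\in\B$ meets $A_0$ in at least $t$ elements. Hence it contains a $t$-subset of $A_0$ with at least $t-c$ elements in $S$. For every $u$ we have $\binom ku k^{-0.4u}\le(1+k^{-0.4})^k\le\exp(k^{0.6})$. So the number of such $t$-subsets is at most
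$$
\binom{t+i}{t-c}k^c\le\binom{k}{i+c}k^c\le k^{0.4i+1.4\sqrt k}\exp(k^{0.6})\le k^{0.4i+k^{0.6}}.
$$
By averaging and \eqref{eq:i},
$$
\theta(\B)\ge\frac{|\B|}{\Delta}\,\theta(\A)^{8/9}k^{-k^{0.6}}.
$$
The same inequality holds with $\A$ and $\B$ interchanged. Multiplying the two gives
$$
\bigl(\theta(\A)\theta(\B)\bigr)^{1/9}\ge\frac{|\A||\B|}{\Delta^2}\,k^{-2k^{0.6}},
$$
as required.
\end{proof}

From now on, let $m=\lfloor k^{2/3}\rfloor$.

\begin{defn}\label{defn:approx}
An \emph{approximation} of $(\A,\B)$ is a pair $(\cS,\T)$ of non-empty cross $t$-intersecting families such that
\begin{itemize}
\item every member of $\cS$ has at most $t+m$ elements and is contained in a member of $\A$;
\item all but at most $|\A|/k$ members of $\A$ contain a member of $\cS$;
\item the same two conditions hold for $\T$ and $\B$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:approx}
If $\A,\B\subseteq\U$ are cross $t$-intersecting and $|\A||\B|\ge\eps\Delta^2$, then $(\A,\B)$ has an approximation.
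\end{lem}

\begin{proof}
Put $R=\eps k/2$. Suppose that $\A'\subseteq\A$ and $|\A'|>|\A|/k$. Lemma~\ref{lem:dense} for $(\A',\B)$, together with $\theta(\B)\le1$, gives
$$
\theta(\A')\ge(\eps/k)^9k^{-18k^{0.6}}\ge2^{-m}.
$$
By Lemma~\ref{lem:core}, $\A'$ has an $R$-core $C$ with $|C|\le t+m$. Starting from $\A'=\A$, repeatedly add such a core $C$ to $\cS$ and delete $\A'[C]$ from $\A'$. Stop when at most $|\A|/k$ members remain. Construct $\T$ from $\B$ in the same way. It remains to check that $|C\cap D|\ge t$ for $C\in\cS$ and $D\in\T$.

By construction there are $R$-spread families $\cP\subseteq\A(C)$ and $\Q\subseteq\B(D)$. Choose $P\in\cP$ and $Q\in\Q$ uniformly and independently. Then
$$
t\le\mathbb E|(C\cup P)\cap(D\cup Q)|\le|C\cap D|+\mathbb E|C\cap Q|+\mathbb E|P\cap(D\cup Q)|\le|C\cap D|+\frac{2k}{R}.
$$
Thus both $|C\setminus D|$ and $|D\setminus C|$ are at most $m+4/\eps\le R/2$.

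Let $\cP'=\{P\in\cP:P\cap D=\emptyset\}$. The members of $\cP$ avoid $C$, so the union bound gives
$$
|\cP'|\ge\left(1-\frac{|D\setminus C|}{R}\right)|\cP|\ge\frac{|\cP|}2.
$$
It follows that $\cP'$ is $(R/2)$-spread. So is $\Q'=\{Q\in\Q:Q\cap C=\emptyset\}$. By Lemma~\ref{lem:spread} there are disjoint $P\in\cP'$ and $Q\in\Q'$. For these sets,
$$
|C\cap D|=|(C\cup P)\cap(D\cup Q)|\ge t.\qedhere
$$
\end{proof}

\section{Base method}\label{sec:base}

In this section we prove Theorem~\ref{thm:structure}. As in~\cite{FN}, to \emph{shrink} a family to a proper subset $X$ of one of its members means to replace all members containing $X$ by the single set $X$. Frankl and Nie shrink as long as the matching number is unchanged. We shrink as long as the pair stays cross $t$-intersecting.

\begin{defn}
A \emph{base} of $(\A,\B)$ is an approximation $(\cS,\T)$ with the following property. For every proper subset $X$ of a member of $\cS$ there is $D\in\T$ with $|X\cap D|<t$, and the same holds with $\cS$ and $\T$ interchanged.
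\end{defn}

If an approximation is not a base, then shrinking one of its families to an offending set $X$ gives another approximation. This decreases the sum of the sizes of the members. So every pair with an approximation has a base.

Fix a base $(\cS,\T)$. All its members have at least $t$ and at most $k$ elements. Let $\cS_a$ and $\T_a$ be the \emph{layers} formed by the members of size $t+a$, and put $M=m+1$.

\begin{lem}\label{lem:degree}
If $|X|\le t+a$, then $|\cS_a[X]|\le M^{t+a-|X|}$. The same holds for $\T_a$.
\end{lem}

\begin{proof}
We use downward induction on $|X|$. The case $|X|=t+a$ is clear. Let $|X|<t+a$ and assume that $\cS_a[X]\ne\emptyset$. There is $D\in\T$ with $|X\cap D|=t-u$ for some $u\ge1$. Every member of $\cS_a[X]$ contains a $u$-subset of $D\setminus X$; in particular $|X|+u\le t+a$. Since $|D\setminus X|\le m+u$, the number of such subsets is at most
$$
\binom{m+u}{u}=\prod_{i=1}^u\frac{m+i}{i}\le M^u.
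$$
By induction, each of them lies in at most $M^{t+a-|X|-u}$ members of $\cS_a[X]$.
\end{proof}

\begin{lem}\label{lem:layers}
Let $\cS_a$ and $\T_b$ be non-empty. Choose $S,S'\in\cS_a$, not necessarily distinct, to maximize $d=|S\setminus S'|$. Put $I=S\cap S'$ and $Z=S\cup S'$. Let $(\cC,g,h)$ be either of the triples
$$
(\cS_a,\ 0,\ d)\qquad\text{and}\qquad(\T_b,\ d-a,\ a+b-d).
$$
For $C\in\cC$ write $j(C)=|I\setminus C|$. Then:
\begin{itemize}
\item[(i)] every $C\in\cC$ satisfies $|C\cap(S\setminus S')|\ge j(C)+g$ and $|C\setminus Z|\le h-j(C)$; in particular $0\le j(C)\le h$, and so $d\le a+b$;
\item[(ii)] for $0\le j\le h$, at most $4^dk^jM^{h-j}/j!$ members $C\in\cC$ have $j(C)=j$.
\end{itemize}
\end{lem}

\begin{proof}
We have $|I|=t+a-d$. Every $C\in\cC$ meets each of $S$ and $S'$ in at least $|I|+g$ elements. For $\cS_a$ this follows from the maximality of $d$, and for $\T_b$ it is the cross $t$-intersecting property. In both cases $|C|=|I|+2g+h$.

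Since $|C\cap I|=|I|-j(C)$, the set $C$ has at least $j(C)+g$ elements in each of $S\setminus S'$ and $S'\setminus S$. Hence $|C\cap Z|\ge|I|+2g+j(C)$, which proves (i).

For (ii), note that $|I|\le k$ and $|Z\setminus I|=2d$. So there are at most $4^dk^j/j!$ choices for $X=C\cap Z$. By (i) and Lemma~\ref{lem:degree}, each choice comes from at most $M^{h-j}$ members.
\end{proof}

We can now prove the structural result.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Lemma~\ref{lem:approx}, the pair $(\A,\B)$ has a base $(\cS,\T)$.

\medskip\noindent\textbf{Step 1: Two large layers.}
Put $\lambda=64/\eps$, so that $\lambda M\le k$ for large $k$. In the notation of Lemma~\ref{lem:layers},
\begin{equation}\label{eq:layer}
|\cC|\le4^d\left(\frac k\lambda\right)^h\sum_{j=0}^h\frac{\lambda^j}{j!}\left(\frac{\lambda M}{k}\right)^{h-j}\le4^de^\lambda\left(\frac k\lambda\right)^h.
\end{equation}
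The two values of $h$ add up to $a+b$, and $d\le a+b$. So for all $a,b$,
\begin{equation}\label{eq:upper}
|\cS_a||\T_b|\le e^{2\lambda}\left(\frac{\eps k}{4}\right)^{a+b}.
\end{equation}

On the other hand, weak spreadness gives $(1-1/k)|\A|\le\Delta\sum_a|\cS_a|(\eps k)^{-a}$, and similarly for $\B$. Therefore
$$
\sum_{a,b\ge0}|\cS_a||\T_b|(\eps k)^{-a-b}\ge\frac\eps2.
$$
As $\sum_{a,b\ge0}2^{-a-b}=4$, we can fix $a,b$ such that
\begin{equation}\label{eq:lower}
|\cS_a||\T_b|\ge\frac\eps8\left(\frac{\eps k}{2}\right)^{a+b}.
\end{equation}
Comparing \eqref{eq:upper} and \eqref{eq:lower} yields $2^{a+b}\le8e^{2\lambda}/\eps$. Thus $a+b\le s_3$ for some $s_3=s_3(\eps)$.

\medskip\noindent\textbf{Step 2: Most members of these layers lie in $Z$.}
Let $S,S',d,I,Z$ be as in Lemma~\ref{lem:layers} for this choice of $a,b$. By \eqref{eq:layer}, $|\cS_a|=O(k^d)$ and $|\T_b|=O(k^{a+b-d})$. By \eqref{eq:lower}, their product is $\Omega(k^{a+b})$. So $|\cC|=\Omega(k^h)$ for both triples $(\cC,g,h)$.

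Let $\cC^*=\{C\in\cC:j(C)=h\}$. By Lemma~\ref{lem:layers}(ii), $|\cC\setminus\cC^*|=O(Mk^{h-1})=o(k^h)$, so $|\cC^*|=\Omega(k^h)$. By Lemma~\ref{lem:layers}(i), all members of $\cC^*$ are subsets of $Z$. We claim the following.
\begin{equation}\label{eq:avoid}
\text{If $|W|\le2s_3+2$, then some $C\in\cC^*$ satisfies $(I\setminus C)\cap W=\emptyset$.}
\end{equation}
This is clear if $h=0$. If $h\ge1$, note that a member $C\in\cC^*$ is determined by $I\setminus C$ and $C\cap(Z\setminus I)$. So at most $4^d|W|k^{h-1}=o(k^h)$ members fail the condition, which proves \eqref{eq:avoid}.

\medskip\noindent\textbf{Step 3: The size of $Z$.}
We have $|Z|=t+a+d$. Each $C\in\cS_a^*$ therefore misses exactly $d$ elements of $Z$, and so $Z\setminus C=I\setminus C$.

Take $D\in\T_b^*$. Lemma~\ref{lem:layers}(i) gives
$$
d=|S\setminus S'|\ge(a+b-d)+(d-a)=b.
$$
The set $Z\setminus D$ has $a+d-b\le2s_3$ elements. By \eqref{eq:avoid} there is $C\in\cS_a^*$ with $Z\setminus C\subseteq D$. Then $t\le|C\cap D|=t+b-d$. Hence $d=b$ and $|Z|=t+a+b$. Consequently each $D\in\T_b^*$ misses exactly $a$ elements of $Z$, and $Z\setminus D=I\setminus D$.

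\medskip\noindent\textbf{Step 4: The whole base.}
Let $D$ be any member of $\T$. It meets $S\subseteq Z$ in at least $t$ elements, so $|Z\setminus D|\le a+b$. By \eqref{eq:avoid} there is $C\in\cS_a^*$ with $Z\setminus C\subseteq D$. Then
$$
t\le|C\cap D|=|D\cap Z|-b.
$$
Likewise, any $C\in\cS$ meets a member of $\T_b^*$ in at least $t$ elements, so $|Z\setminus C|\le a+b$. Choosing $D\in\T_b^*$ with $Z\setminus D\subseteq C$, we get $t\le|C\cap Z|-a$.

Thus every member of $\A$ that contains a member of $\cS$ lies in $\U_a(Z)$, and every member of $\B$ that contains a member of $\T$ lies in $\U_b(Z)$. The two inequalities of the theorem now follow from Definition~\ref{defn:approx}. Finally, by \eqref{eq:avoid}, every subset of $Z$ with at most two elements lies in a member of $\cS_a^*$, and hence in a member of $\A$.
\end{proof}

\section{Maximum $t$-intersecting families of injections}\label{sec:maximum}

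We turn to Theorem~\ref{thm:complete}. From now on $\U=\cS^*_{\F,k}$, $\Delta=\Delta(\U)$ and $q=k-t$. We write $(x)_i=x(x-1)\cdots(x-i+1)$. Let $Y$ be a partial injection, and let $\dom Y\subseteq F$ with $|F|\le k$. The number of injections $F\to[k]$ containing $Y$ is
\begin{equation}\label{eq:count}
\frac{(k)_{|F|}}{(k)_{|Y|}}.
\end{equation}

\begin{lem}\label{lem:injections}
Let $t<k$.
\begin{itemize}
\item[(i)] If $|Y|=t+i\le k$ with $i\ge0$, then $|\U[Y]|\le\Delta/(q)_i$. In particular, $\U$ is weakly $(q/e,t)$-spread.
\item[(ii)] Let $Y$ and $A_0$ be partial injections. At least $|\U[Y]|\sum_{j=0}^{k-|Y|}(-1)^j/j!$ members $B\in\U[Y]$ satisfy $(B\setminus Y)\cap A_0=\emptyset$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), we may assume that $Y$ is a partial injection, since otherwise $\U[Y]=\emptyset$. Choose a $t$-set $T\subseteq Y$. Summing \eqref{eq:count} over the possible domains gives $|\U[Y]|\le|\U[T]|/(q)_i$. The last assertion follows from $(q)_i\ge(q!)^{i/q}\ge(q/e)^i$, and from $\U[Y]=\emptyset$ when $|Y|>k$.

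For (ii), fix a domain $F\supseteq\dom Y$ with $|F|\le k$, and add $k-|F|$ dummy points to it. Take a uniformly random bijection from the $k-|Y|$ points outside $\dom Y$ to the $k-|Y|$ values not used by $Y$. Adding $Y$ and discarding the dummy points gives a uniformly random injection $B\supseteq Y$ with domain $F$. The pairs of $A_0$ that can occur in $B\setminus Y$ extend to one fixed bijection between the same two sets. The random bijection is disjoint from it with the derangement probability $\sum_{j=0}^{k-|Y|}(-1)^j/j!$. Now sum over $F$.
\end{proof}

Fix $\eps\in(0,1)$ and assume that $t\le(1-\eps)k$. If $|Z|=t+a+b$ and $a+b=O(1)$, then Lemma~\ref{lem:injections}(i) gives
\begin{equation}\label{eq:frankl}
|\U_a(Z)|\le\binom{t+a+b}{b}\frac{\Delta}{(q)_a}=O(k^{b-a}\Delta),
\end{equation}
and symmetrically $|\U_b(Z)|=O(k^{a-b}\Delta)$.

The next lemma shows that a single exceptional member of one family removes a constant proportion of the other. This is the usual last step for permutations; compare~\cite{Ellis}.

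\begin{lem}\label{lem:exact}
Let $\A,\B\subseteq\U$ be cross $t$-intersecting with $|\A||\B|\ge\Delta^2/4$, and let $k$ be large. Then there are $a,b\ge0$ with $a+b=O(1)$ and a partial injection $Z$ of size $t+a+b$ such that:
\begin{itemize}
\item[(i)] $|\A|\le(1+o(1))|\U_a(Z)|$ and $|\B|\le(1+o(1))|\U_b(Z)|$;
\item[(ii)] if $\A\not\subseteq\U_a(Z)$, then $|\B|\le(1-1/e)|\U_b(Z)|+o(k^{a-b}\Delta)$, and the same holds with $(\A,a)$ and $(\B,b)$ interchanged;
\item[(iii)] if $\A=\B$, then $a=b$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:injections}(i), we may apply Theorem~\ref{thm:structure} with $\eps/4$ in place of $\eps$. The resulting set $Z$ is a partial injection, because each of its subsets with at most two elements is one. Part (i) is immediate. If $\A=\B$, then (i) and \eqref{eq:frankl} give $\Delta/2\le|\A|=O(k^{-|a-b|}\Delta)$, which proves (iii).

For (ii), let $A_0\in\A$ satisfy $|A_0\cap Z|<t+a$. Choose $W\subseteq Z\setminus A_0$ with $|W|=b+1$. Below, $Y$ ranges over the $(t+b)$-subsets of $Z$.

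If $W\subseteq Y$, then $|Y\cap A_0|\le t-1$, so every member of $\B[Y]$ meets $A_0$ outside $Y$. As $k-|Y|\to\infty$, Lemma~\ref{lem:injections}(ii) gives $|\B[Y]|\le(1-1/e+o(1))|\U[Y]|$.

If $W\not\subseteq Y$, then the $a$-set $Z\setminus Y$ meets $W$. There are $O(k^{a-1})$ such sets $Y$, and each has $|\U[Y]|=O(k^{-b}\Delta)$. Hence
\begin{equation}\label{eq:loss}
\left(1-\frac1k\right)|\B|\le\sum_Y|\B[Y]|\le\left(1-\frac1e+o(1)\right)\sum_Y|\U[Y]|+O(k^{a-b-1}\Delta).
\end{equation}

A member of $\U$ with exactly $u$ elements in $Z$ is counted $\binom u{t+b}$ times in the last sum. For $u>t+b$ we have $\binom u{t+b}\le(t+b+1)\binom u{t+b+1}$. Let $Y'$ range over the $(t+b+1)$-subsets of $Z$, of which there are $O(k^{a-1})$. Then
$$
\sum_Y|\U[Y]|\le|\U_b(Z)|+(t+b+1)\sum_{Y'}|\U[Y']|\le|\U_b(Z)|+O(k^{a-b-1}\Delta).
$$
Substituting this into \eqref{eq:loss} and using $|\U_b(Z)|=O(k^{a-b}\Delta)$ proves (ii).
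\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
For (i), let $(\A,\B)$ maximize the product. Comparison with a largest star gives $|\A||\B|\ge\Delta^2$, so Lemma~\ref{lem:exact} provides $a,b,Z$. By maximality, $|\U_a(Z)||\U_b(Z)|\le|\A||\B|$. If $\A\not\subseteq\U_a(Z)$ or $\B\not\subseteq\U_b(Z)$, then Lemma~\ref{lem:exact} and \eqref{eq:frankl} give
$$
|\A||\B|\le\left(1-\frac1e\right)|\U_a(Z)||\U_b(Z)|+o(\Delta^2)\le\left(1-\frac1e+o(1)\right)|\A||\B|,
$$
a contradiction. So both inclusions hold, and maximality makes them equalities.

For (ii), let $\A$ be a largest $t$-intersecting family, so that $|\A|\ge\Delta$. Apply Lemma~\ref{lem:exact} to $(\A,\A)$. Then $a=b$, and $|\U_a(Z)|\le|\A|$ by maximality. If $\A\not\subseteq\U_a(Z)$, then $|\A|\le(1-1/e)|\A|+o(\Delta)$, again a contradiction. Hence $\A=\U_a(Z)$.
\end{proof}

\section{Intersection problem for $k\ge2t+1$}\label{sec:stars}

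It remains to prove Theorems~\ref{thm:main} and~\ref{thm:nontrivial}. We now have $q\ge t+1$, and we use the previous section with $\eps=1/2$. When $k=2t+1$, the smallest Frankl family can have size $(1-o(1))\Delta$, so we need an exact comparison. Since the stars of $\U$ may have different sizes, we compare with an average of stars.

\begin{lem}\label{lem:compare}
Let $k\ge2t+1$, and let $Z$ be a partial injection of size $t+2$. Then $|\U_1(Z)|<\Delta$.
\end{lem}

\begin{proof}
We may assume that $\U_1(Z)\ne\emptyset$. Let $E$ be the average of $|\U[T]|$ over the $t$-subsets $T$ of $Z$, so that $E\le\Delta$. We compare the contributions of each $F\in\F$ with $|F|\le k$ to $|\U_1(Z)|$ and to $E$. Only domains with $|F\cap\dom Z|\ge t+1$ contribute to $|\U_1(Z)|$. For such $F$ put $N=(k)_{|F|}/(k)_t$; we use \eqref{eq:count}.

\medskip\noindent\textbf{Case 1: $|F\cap\dom Z|=t+1$.}
The contribution to $|\U_1(Z)|$ is $N/q$. The contribution to $E$ is
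$$
\frac{(t+1)N}{\binom{t+2}{2}}=\frac{2N}{t+2},
$$
which is strictly larger because $2q\ge2t+2>t+2$.

\medskip\noindent\textbf{Case 2: $\dom Z\subseteq F$.}
The contribution to $E$ is $N$. The contribution to $|\U_1(Z)|$ is
$$
N\left(\frac{t+2}{q}-\frac{t+1}{q(q-1)}\right)=N\left(1-\frac{(q-1)(q-t-2)+t+1}{q(q-1)}\right).
$$
The last numerator equals $1$ for $q=t+1$ and is at least $t+1$ for $q\ge t+2$. So this contribution is less than $N$.

\medskip
Summing over $F$ gives $|\U_1(Z)|<E\le\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\A,\B)$ maximize the product, so that $|\A||\B|\ge\Delta^2$. By Theorem~\ref{thm:complete}, $\A=\U_a(Z)$ and $\B=\U_b(Z)$, where $Z$ is a partial injection of size $t+a+b$ and $a+b$ is bounded by an absolute constant. By symmetry, assume $a\ge b$. We rule out $a\ge1$.

\medskip\noindent\textbf{Case 1: $a\ge2$.}
Since $t<q$ and $q>k/2$, inequality \eqref{eq:frankl} gives
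$$
|\A||\B|\le\frac{\Delta^2}{a!\,b!}\left(\frac{t+a+b}{q-a}\right)^{a+b}\le\left(\frac12+o(1)\right)\Delta^2,
$$
a contradiction for large $k$.

\medskip\noindent\textbf{Case 2: $a=b=1$.}
Lemma~\ref{lem:compare} gives $|\A||\B|<\Delta^2$, a contradiction.

\medskip\noindent\textbf{Case 3: $a=1$ and $b=0$.}
Here $|Z|=t+1$ and $\A=\U[Z]$, so $0<|\A|\le\Delta/q$. The family $\B$ is the union of the families $\U[T]$ over the $t+1$ subsets $T\subset Z$ of size $t$, and any two of these families intersect in $\A$. Hence $|\B|\le(t+1)\Delta-t|\A|<q\Delta$. Again $|\A||\B|<\Delta^2$, a contradiction.

\medskip
Thus $a=b=0$ and $\A=\B=\U[Z]$ with $|Z|=t$. Since $|\A||\B|\ge\Delta^2$, this is a largest $t$-star. The statement about $t$-intersecting families follows by considering the pair $(\A,\A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
Since $1-1/e>1/2$, we may assume that $|\A|\ge\Delta/2$. Apply Lemma~\ref{lem:exact} to $(\A,\A)$, obtaining $Z$ and $a=b$.

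If $a=0$, then $\A\not\subseteq\U[Z]=\U_0(Z)$, because $\A$ is non-trivial. Lemma~\ref{lem:exact}(ii) gives $|\A|\le(1-1/e+o(1))\Delta$.

If $a\ge1$, then Lemma~\ref{lem:exact}(i), inequality \eqref{eq:frankl} and $t<q$ give
$$
|\A|\le(1+o(1))\frac{\Delta}{a!}\left(\frac{t+2a}{q-a}\right)^a\le\left(\frac{t}{k-t}+o(1)\right)\Delta.\qedhere
$$
\end{proof}

\end{document}
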